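\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bU}{{\mathbf U}}
\newcommand{\bm}{{\mathbf m}}
\newcommand{\lam}{\lambda}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\C}{{\mathbb C}}
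\newcommand{\B}{{\mathbb B}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sbm}[1]{\left[\begin{smallmatrix} #1 \end{smallmatrix}\right]}

\begin{document}

\title[Observable realizations and boundary rigidity]{Observable realizations
and boundary rigidity for multipliers of the Arveson space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ball, Bolotnikov and Fang determined when a contractive multiplier of the
Arveson space has a coisometric or unitary realization with a preassigned
output pair. We give criteria that depend on the multiplier alone. In $d\ge2$
variables, a $p\times q$ multiplier $S$ has an observable coisometric
realization if and only if $(d-1)n+p\le q$, where $n$ is the dimension of its
de Branges-Rovnyak space. It has an observable unitary realization if and only
if equality holds. We then prove that $n$ is finite exactly when
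$\log\|I-SS^*\|$ is not integrable over the sphere. In that case $S$ is
rational, and we find the optimal bounds for $n$ and for the degree of $S$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

All Hilbert spaces below are separable, so dimensions lie in
$\{0,1,\dots,\infty\}$. Given Hilbert spaces $\cU$ and $\cY\ne\{0\}$, we write
$\cL(\cU,\cY)$ for the bounded operators from $\cU$ to $\cY$, and
$\cS(\cU,\cY)$ for the Schur class of holomorphic functions on the unit disk
whose values are contractions in $\cL(\cU,\cY)$. Our point of departure is a
theorem of de Branges and Rovnyak \cite{dBR}.

\begin{theorem}\label{T:dBR}
Every $S\in\cS(\cU,\cY)$ can be written as
$S(\lam)=D+\lam C(I-\lam A)^{-1}B$ with $\sbm{A&B\\C&D}$ coisometric and
$(C,A)$ observable. This realization is unique up to unitary equivalence. Its
state space may be taken to be the Hilbert space with reproducing kernel
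$(I-S(\lam)S(\zeta)^*)/(1-\lam\overline\zeta)$.
\end{theorem}

Let now $\B^d$ be the unit ball of $\C^d$. The Arveson space $\cH(k_d)$ has
reproducing kernel $k_d(\lam,\zeta)=(1-\langle\lam,\zeta\rangle)^{-1}$, and
$\cH_\cY(k_d)$ denotes its $\cY$-valued version. The class $\cS_d(\cU,\cY)$
consists of the functions $S$ for which multiplication $M_S$ is a contraction
from $\cH_\cU(k_d)$ to $\cH_\cY(k_d)$. Equivalently, the kernel
$$
K_S(\lam,\zeta)=\frac{I_\cY-S(\lam)S(\zeta)^*}{1-\langle\lam,\zeta\rangle}
$$
is positive. The Hilbert space $\cH(K_S)$ with this reproducing kernel is the
de Branges-Rovnyak space of $S$. A \emph{realization} of $S$ with state space
$\cX$ is a contraction
$$
\bU=\begin{bmatrix}A&B\\C&D\end{bmatrix}\colon
\begin{bmatrix}\cX\\ \cU\end{bmatrix}\to\begin{bmatrix}\cX^d\\ \cY\end{bmatrix},
\qquad A=\begin{bmatrix}A_1\\ \vdots\\A_d\end{bmatrix},\quad
B=\begin{bmatrix}B_1\\ \vdots\\B_d\end{bmatrix},
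$$
such that
$$
S(\lam)=D+C(I-Z(\lam)A)^{-1}Z(\lam)B,\qquad
Z(\lam)=\begin{bmatrix}\lam_1I&\cdots&\lam_dI\end{bmatrix}.
$$
The basic existence result is due to Ball, Trent and Vinnikov \cite{BTV} and
to Agler and McCarthy \cite{AM}.

\begin{theorem}\label{T:BTV}
A function $S\colon\B^d\to\cL(\cU,\cY)$ belongs to $\cS_d(\cU,\cY)$ if and
only if it has a realization, and in that case it has a unitary one.
\end{theorem}

For a given realization put $\Gamma(\zeta)=(I-A^*Z(\zeta)^*)^{-1}C^*$. Direct
computation gives
\begin{equation}\label{E:basic}
\bU^*\begin{bmatrix}Z(\zeta)^*\Gamma(\zeta)y\\ y\end{bmatrix}
=\begin{bmatrix}\Gamma(\zeta)y\\ S(\zeta)^*y\end{bmatrix}
\qquad(\zeta\in\B^d,\ y\in\cY).
\end{equation}

\begin{definition}
The \emph{unobservable subspace} of $\bU$ is
$\{x\in\cX\colon C(I-Z(\lam)A)^{-1}x\equiv0\}$, and $\bU$ is \emph{observable}
if this subspace is zero. The realization is \emph{weakly coisometric} if
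$\bU^*$ is isometric on the span of the vectors to which it is applied in
\eqref{E:basic}.
\end{definition}

By \cite[Proposition 1.5]{BBF}, a realization is weakly coisometric if and
only if
\begin{equation}\label{E:kernel}
K_S(\lam,\zeta)=\Gamma(\lam)^*\Gamma(\zeta).
\end{equation}

Ball, Bolotnikov and Fang \cite{BBF} showed that observable weakly coisometric
realizations always exist and can be modeled on $\cH(K_S)$. Their central
result \cite[Theorem 2.7]{BBF} starts from a contractive output pair $(C,A)$
satisfying \eqref{E:kernel} and describes all admissible input operators $B$.
It also decides whether one of them makes $\bU$ coisometric or unitary, in
terms of defect spaces built from the pair. However, $S$ does not determine the
pair \cite[Example 3.5]{BBF}. The possible pairs were later described by Ball
and Bolotnikov \cite[Section 2]{BB} and by Jury and Martin \cite{JM1} through
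contractive extensions of a canonical isometry. These descriptions do not say
for which $S$ the existence part of Theorem \ref{T:dBR} survives.

The present paper answers that question. Throughout we write
$$
p=\dim\cY,\qquad q=\dim\cU,\qquad n=\dim\cH(K_S).
$$
In our first theorem no output pair is prescribed. The case $\nu=0$ concerns
observable realizations.

\begin{theorem}\label{T:main}
Let $d\ge2$, let $S\in\cS_d(\cU,\cY)$ with $q<\infty$, and let $\nu\ge0$ be an
integer. Among the weakly coisometric realizations of $S$ whose unobservable
subspace has dimension $\nu$ there is
\begin{enumerate}
\item a coisometric one if and only if $(d-1)(n+\nu)+p\le q$;
\item an isometric one if and only if $(d-1)(n+\nu)+p\ge q$;
\item a unitary one if and only if $(d-1)(n+\nu)+p=q$.
\end{enumerate}
\end{theorem}

For instance, if $S$ is a nonconstant scalar or square matrix multiplier, then
every coisometric realization of $S$ has an infinite-dimensional unobservable
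subspace. In general (1) forces $n<\infty$. Our second theorem, which is the
heart of the paper, shows that this condition can be read off from the radial
boundary values of $S$. Here $\sigma$ is normalized surface measure on
$\partial\B^d$.

\begin{theorem}\label{T:rigid}
Let $d\ge2$ and let $S\in\cS_d(\cU,\cY)$ with $q<\infty$. The following are
equivalent:
\begin{enumerate}
\item $\displaystyle\int_{\partial\B^d}\log\|I-S(\zeta)S(\zeta)^*\|\,
d\sigma(\zeta)=-\infty$.
\item $S(\zeta)$ is a coisometry for all $\zeta$ in a set of positive measure.
\item $S$ is rational and $S(\zeta)$ is a coisometry for almost every $\zeta$.
\item $\cH(K_S)$ is finite-dimensional.
\item For some finite $k$, the function
$\begin{bmatrix}S&0\end{bmatrix}\in\cS_d(\cU\oplus\C^k,\cY)$ has an observable
coisometric realization.
\end{enumerate}
\end{theorem}

In one variable, every extreme point of the unit ball of $H^\infty$ satisfies
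(1), so nothing of the kind holds. For $p=1$ the theorem shows that a proper
holomorphic map $\B^d\to\B^q$ which is a contractive row multiplier must be
rational. Forstneri\v{c} \cite{For} proved rationality for proper maps of
class $C^{q-d+1}$ up to the boundary; here no boundary smoothness is assumed.

The numerical content of Theorem \ref{T:rigid} can be determined exactly. Each
integer $n\ge1$ has a unique expansion
$n=\binom{a_d}{d}+\binom{a_{d-1}}{d-1}+\dots+\binom{a_k}{k}$ with
$a_d>\dots>a_k\ge k\ge1$. Set
$$
\kappa_d(n)=\binom{a_d}{d-1}+\binom{a_{d-1}}{d-2}+\dots+\binom{a_k}{k-1},
\qquad\kappa_d(0)=1.
$$

\begin{theorem}\label{T:bounds}
If the conditions of Theorem \ref{T:rigid} hold, then:
\begin{enumerate}
\item $\kappa_d(n)\le q-p+1$. In particular, if $q-p+1\le\binom{a}{d-1}$ for
an integer $a\ge d-1$, then $n\le\binom{a}{d}$.
\item For each $\zeta\in\partial\B^d$, the function $t\mapsto S(t\zeta)$ has
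McMillan degree at most $(q-p)/(d-1)$.
\end{enumerate}
For every $p$, equality occurs in $\kappa_d(n)\le q-p+1$ for every value of
$n$, and in {\rm(2)} for every value of the degree.
\end{theorem}

The closest antecedent of Theorem \ref{T:rigid} concerns inner multipliers,
those for which $M_S$ is a partial isometry. Arveson \cite{Arv} proved that a
nonzero graded submodule of $\cH(k_d)$ of finite rank has finite codimension,
and asked about the ungraded case. Guo \cite{Guo} studied submodules generated
by polynomials, and an answer for all submodules of $\cH(k_d)$ is stated in a
preprint of X.~Fang \cite{XF}. Wang, Zhang and Zhu \cite{WZZ} recently solved
the problem for vector-valued submodules, in a wider class of spaces. Theorem
\ref{T:rigid} applies to all contractive multipliers, for which $\cH(K_S)$ need
be neither closed in $\cH_\cY(k_d)$ nor invariant under the backward shifts.
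We recover the result on submodules of $\cH_\cY(k_d)$ as a special case, with
the optimal bound on the codimension.

The hypothesis $q<\infty$ is essential. For arbitrary $\cU$ we obtain criteria
in terms of two defect numbers of $S$ (Corollary \ref{C:general}). When
$q=\infty$, these numbers can be prescribed at will, even for functions with
coisometric boundary values (Example \ref{Ex:mono}).

Section \ref{S:real} proves an index formula for the defect numbers and
derives Theorem \ref{T:main}. It also settles a question of Martin and
Ramanantoanina \cite{MR} on extremal Gleason solutions. Section \ref{S:bdry}
proves Theorem \ref{T:rigid}, together with a version for each singular value
of $S$. Section \ref{S:bounds} proves Theorem \ref{T:bounds}, and Section
\ref{S:inner} treats inner multipliers. From now on $d\ge2$.

\section{Weakly coisometric realizations}\label{S:real}

Fix $S\in\cS_d(\cU,\cY)$, with no restriction on $q$, and abbreviate
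$\cH=\cH(K_S)$ and $K_\zeta y=K_S(\cdot,\zeta)y$. By the definition of $K_S$,
the rule
$$
V\colon\begin{bmatrix}Z(\zeta)^*K_\zeta y\\ y\end{bmatrix}\mapsto
\begin{bmatrix}K_\zeta y\\ S(\zeta)^*y\end{bmatrix}
$$
preserves inner products. It therefore extends to a unitary operator between
the closed spans of the two families. Taking $\zeta=0$ shows that the first
span has the form $\cD\oplus\cY$ with $\cD\subset\cH^d$. We call the second
span $\cR\subset\cH\oplus\cU$. The reproducing property gives (see
\cite[Proposition 3.2]{BBF})
\begin{equation}\label{E:perp}
\cD^\perp=\{h\in\cH^d\colon Z(\lam)h(\lam)\equiv0\},\qquad
\cR^\perp=\{(f,u)\colon f(\lam)+S(\lam)u\equiv0\}.
\end{equation}
The \emph{defect numbers} of $S$ are
$$
\alpha=\dim\cD^\perp,\qquad
\beta=\dim\cR^\perp=\dim\{u\in\cU\colon Su\in\cH\}\le q.
$$

Let $\cN$ be a Hilbert space and $\cX=\cH\oplus\cN$, so that
$$
\cX^d\oplus\cY=(\cD\oplus\cY)\oplus(\cD^\perp\oplus\cN^d),\qquad
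\cX\oplus\cU=\cR\oplus(\cR^\perp\oplus\cN).
$$
For a contraction $Q\colon\cD^\perp\oplus\cN^d\to\cR^\perp\oplus\cN$ define
$\bU_Q=(V\oplus Q)^*$. When $\cN=\{0\}$, the next statement is essentially
contained in \cite[Section 3]{BBF} and \cite[Section 2]{BB}.

\begin{proposition}\label{P:param}
Each $\bU_Q$ is a weakly coisometric realization of $S$ with unobservable
subspace $\cN$. Every weakly coisometric realization of $S$ whose unobservable
subspace has the dimension of $\cN$ is unitarily equivalent to some $\bU_Q$.
If $\cN=\{0\}$, this $Q$ is unique.
\end{proposition}

\begin{proof}
Since $\bU_Q^*$ extends $V$, its entries satisfy
$$
A^*Z(\zeta)^*K_\zeta y+C^*y=K_\zeta y,\qquad
B^*Z(\zeta)^*K_\zeta y+D^*y=S(\zeta)^*y.
$$
The first identity says that $\Gamma(\zeta)y=K_\zeta y$. The second then says
that $\bU_Q$ realizes $S$. Moreover \eqref{E:kernel} holds, and
\begin{equation}\label{E:obs}
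C(I-Z(\lam)A)^{-1}(f\oplus g)=f(\lam)\qquad(f\in\cH,\ g\in\cN).
\end{equation}
This proves the first assertion.

Conversely, let $\bU$ be weakly coisometric. By \eqref{E:kernel}, the map
$\Gamma(\zeta)y\mapsto K_\zeta y$ extends to a unitary operator from the
orthogonal complement of the unobservable subspace onto $\cH$. We may thus
identify the state space with $\cH\oplus\cN$, and then $\bU^*$ extends $V$ by
\eqref{E:basic}. A contraction that is isometric on a subspace maps the
orthogonal complement of that subspace into the orthogonal complement of its
image. Hence $\bU^*=V\oplus Q$ for a contraction $Q$.

Finally, a unitary equivalence between $\bU_Q$ and $\bU_{Q'}$ fixes every
vector $\Gamma(\zeta)y=K_\zeta y$. If $\cN=\{0\}$, it is the identity.
\end{proof}

Clearly $\bU_Q$ is coisometric, isometric or unitary exactly when $Q$ is
isometric, coisometric or unitary, respectively.

\begin{corollary}\label{C:general}
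The function $S$ has a weakly coisometric realization with unobservable
subspace of dimension $\nu$ which is coisometric (isometric, unitary) if and
only if $\alpha+d\nu$ is at most (at least, equal to) $\beta+\nu$. The
observable weakly coisometric realization of $S$ is unique up to unitary
equivalence if and only if $\alpha=0$ or $\beta=0$.
\end{corollary}

For nonzero scalar $S$, the condition $\beta=0$ is the quasi-extremity of Jury
and Martin \cite{JM2}. To make Corollary \ref{C:general} effective we compute
the difference of the defect numbers. The formula fails for $d=1$, as the
example $S=0$, $p=q=1$ shows.

\begin{theorem}\label{T:index}
For every $S\in\cS_d(\cU,\cY)$,
\begin{equation}\label{E:index}
\alpha+q=\beta+(d-1)n+p.
\end{equation}
\end{theorem}

\begin{proof}
Since $V$ is unitary, $\dim\cR=\dim\cD+p$. Hence
$$
\alpha+n+q=\alpha+\dim\cR+\beta=dn+p+\beta,
$$
which gives \eqref{E:index} when $n<\infty$. If $n=\infty$, the right side of
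\eqref{E:index} is infinite, and we must show that $q<\infty$ forces
$\alpha=\infty$.

Let $\bU_0$ be the realization with $\cN=\{0\}$ and $Q=0$. It agrees with
$V^{-1}$ on $\cR$, so
$A_jK_\zeta y+B_jS(\zeta)^*y=\overline{\zeta_j}K_\zeta y$. Pairing with
$f\in\cH$ gives
$$
\lam_jf(\lam)=(A_j^*f)(\lam)+S(\lam)B_j^*f .
$$
The space $\ker B_1^*\cap\ker B_2^*$ has codimension at most $2q$ in $\cH$, so
it is infinite-dimensional. For $f$ in this space, $\lam_1f$ and $\lam_2f$
belong to $\cH$. By \eqref{E:perp}, the map
$f\mapsto(\lam_2f,-\lam_1f,0,\dots,0)$ sends it injectively into $\cD^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
As $\beta\le q<\infty$, formula \eqref{E:index} gives
$$
(\alpha+d\nu)-(\beta+\nu)=(d-1)(n+\nu)+p-q,
$$
where both sides may be $+\infty$. Now apply Corollary \ref{C:general}.
\end{proof}

The criteria of \cite[Theorem 2.7]{BBF} for a preassigned pair also become
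explicit.

\begin{corollary}
Let $q<\infty$. Let $W=\sbm{A\\C}\colon\cX\to\cX^d\oplus\cY$ be a contraction
which satisfies \eqref{E:kernel} and has a finite-dimensional unobservable
subspace. Then $S$ has a coisometric realization with first column $W$ if and
only if
\begin{equation}\label{E:pair}
(d-1)\dim\cX+p+\rank(I-W^*W)\le q.
\end{equation}
It has a unitary one if and only if $W$ is isometric and $(d-1)\dim\cX+p=q$.
\end{corollary}

\begin{proof}
If such a coisometric realization exists, then $\dim\cX=n+\nu$ and $p$ are
finite by Theorem \ref{T:main}. They are also finite under \eqref{E:pair}. In
either case the left side of \eqref{E:pair} is the rank of $I-WW^*$. For a
coisometric realization, $I-WW^*=\sbm{B\\D}\sbm{B\\D}^*$ has rank at most $q$.

Conversely, if \eqref{E:pair} holds, we can factor $I-WW^*=W_1W_1^*$ with $W_1$
defined on $\cU$. Then $\begin{bmatrix}W&W_1\end{bmatrix}$ is a coisometric
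realization of some $S_1$ with $K_{S_1}=K_S$. Thus
$S_1(\lam)S_1(\zeta)^*=S(\lam)S(\zeta)^*$, and since $q<\infty$ we have
$S=S_1U$ for a unitary $U$ on $\cU$. Replace $W_1$ by $W_1U$. The last
assertion follows because a coisometry between finite-dimensional spaces is
unitary exactly when the dimensions agree.
\end{proof}

A \emph{Gleason solution} for $S$ is an operator $B\colon\cU\to\cH^d$ with
$Z(\lam)(Bu)(\lam)=(S(\lam)-S(0))u$. It is \emph{extremal} if
$B^*B=I-S(0)^*S(0)$. Martin and Ramanantoanina \cite[Section 2]{MR} constructed
extremal solutions for large classes of multipliers and expected that they
always exist.

\begin{corollary}\label{C:gleason}
An extremal Gleason solution for $S$ exists if and only if $\beta\le\alpha$.
For $q<\infty$ this means that $q\le(d-1)n+p$.
\end{corollary}

\begin{proof}
The input operator $B^0$ of $\bU_0$ has range in $\cD$, and it is a Gleason
solution by \eqref{E:obs}. By \eqref{E:perp}, the Gleason solutions are the
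operators $B^0+B'$ with $B'\in\cL(\cU,\cD^\perp)$. Let
$J\colon\cR^\perp\to\cU$ be the injective map $(f,u)\mapsto u$. Since
$\bU_0^*\bU_0$ is the projection onto $\cR$, we have
$(B^0)^*B^0+S(0)^*S(0)=I-JJ^*$. So $B^0+B'$ is extremal exactly when
$(B')^*B'=JJ^*$. As $JJ^*$ has rank $\beta$, this equation is solvable if and
only if $\beta\le\alpha$. The second assertion follows from \eqref{E:index}.
\end{proof}

In view of Theorem \ref{T:rigid}, the expectation of \cite{MR} is correct for
every matrix multiplier with $\log\|I-SS^*\|$ integrable. It is false in
general: the function
$S=2^{-1/2}\begin{bmatrix}1&\lam_1&\cdots&\lam_d\end{bmatrix}$ has $K_S=1/2$,
so that $n=p=1$, while $q=d+1$.

Let $e_1,\dots,e_d$ be the standard basis vectors. For $E\subset\Z_+^d$ put
$$
\partial E=\Big(\{0\}\cup\bigcup_{j=1}^d(E+e_j)\Big)\setminus E .
$$

\begin{example}\label{Ex:mono}
Suppose that $E\subset\Z_+^d$ contains, with each of its points, all points
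below it in the coordinatewise order. Let $E'\subset E$. Put $c_\bm=0$ for
$\bm\notin E$, and define recursively
$$
w_\bm=\delta_{\bm,0}+\sum_{j=1}^dc_{\bm-e_j},\qquad
c_\bm=\tfrac12w_\bm\ \ (\bm\in E'),\qquad c_\bm=w_\bm\ \ (\bm\in E\setminus E').
$$
Then $0<c_\bm\le|\bm|!/\bm!$ on $E$, and $w_\bm>c_\bm$ exactly on
$E'\cup\partial E$. Let $S$ be the row with entries
$(w_\bm-c_\bm)^{1/2}\lam^\bm$, $\bm\in E'\cup\partial E$. Comparing
coefficients gives $K_S=\sum c_\bm\lam^\bm\overline\zeta{}^\bm$. Thus $S$ is a
contractive multiplier, and the monomials $\lam^\bm$, $\bm\in E$, form an
orthogonal basis of $\cH$. From \eqref{E:perp} we find
\begin{gather*}
p=1,\qquad q=|E'|+|\partial E|,\qquad n=|E|,\qquad\beta=|E'|,\\
\alpha=\sum_\bm\max\big(\#\{j\colon\bm-e_j\in E\}-1,\,0\big).
\end{gather*}
If $E'$ is empty, then $c_\bm=|\bm|!/\bm!$ on $E$ and $S$ is inner.

Now let $0\le a,b\le\infty$, take
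$E=\{ke_1\colon k\ge0\}\cup\{ke_1+e_2\colon0\le k<a\}$, and choose $E'$ with
$b$ elements. Then $q=n=\infty$, $\alpha=a$ and $\beta=b$. Moreover
$K_S(\lam,\lam)\le2(1-|\lam_1|^2)^{-2}$, so $S(\zeta)$ is a coisometry at every
$\zeta\in\partial\B^d$ with $|\zeta_1|<1$. Hence neither Theorem \ref{T:main}
nor Theorem \ref{T:rigid} extends to $q=\infty$.
\end{example}

\section{Boundary values and finite-dimensional models}\label{S:bdry}

In this section $q<\infty$. Then $S$ has radial limits in norm almost
everywhere. Let $s_1(\lam)\ge\dots\ge s_q(\lam)$ be the eigenvalues of
$(S(\lam)^*S(\lam))^{1/2}$. We fix a \emph{unitary} realization $\bU$ of $S$,
as provided by Theorem \ref{T:BTV}, and put
$$
H(\lam)=(I-Z(\lam)A)^{-1}Z(\lam)B\qquad(\lam\in\B^d).
$$
The proof rests on the spaces
$$
\cE(\mu)=\{(x,u)\in\cX\oplus\cU\colon A_jx+B_ju=\mu_jx\ \text{for}\
j=1,\dots,d\},
$$
which are defined for all $\mu\in\C^d$. The boundary hypothesis will make
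these spaces large outside the closed ball. There they can be studied along
complex lines that miss the closed ball, and the resulting information is
algebraic, so it passes back to the interior. Spaces of this kind are familiar
from Liv\v{s}ic's theory of commuting nonselfadjoint operators \cite{LKMV},
although our $A_j$ need not commute. The use of the hyperplanes
$\lam\cdot\mu:=\sum_j\lam_j\mu_j=1$ is suggested by the reflection principle
for maps between spheres, as in \cite{For}.

\begin{lemma}\label{L:eigen}
Let $(x,u)\in\cE(\mu)$ and $y=Cx+Du$.
\begin{enumerate}
\item $\|u\|^2-\|y\|^2=(|\mu|^2-1)\|x\|^2$.
\item If $\mu=\overline\lam$ with $\lam\in\B^d$, then $x=\Gamma(\lam)y$ and
$u=S(\lam)^*y$.
\item If $\lam\in\B^d$ and $\lam\cdot\mu=1$, then $x=H(\lam)u$ and
$y=S(\lam)u$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\bU(x,u)=(Z(\overline\mu)^*x,y)$. Taking norms gives (1). If
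$\mu=\overline\lam$, applying $\bU^*$ gives $x=A^*Z(\lam)^*x+C^*y$ and
$u=B^*Z(\lam)^*x+D^*y$, whence (2). For (3), multiply the $j$th equation
defining $\cE(\mu)$ by $\lam_j$ and add, to get $x=Z(\lam)Ax+Z(\lam)Bu$.
\end{proof}

\begin{lemma}\label{L:ext}
Let $1\le r\le q$ and suppose that
\begin{equation}\label{E:log}
\int_{\partial\B^d}\log\big(1-s_r(\zeta)^2\big)\,d\sigma(\zeta)=-\infty .
\end{equation}
Then $\dim\cE(\mu)\ge r$ whenever $|\mu|>1$.
\end{lemma}

\begin{proof}
Put $G(\lam)=B+AH(\lam)$. Then $Z(\lam)G(\lam)=H(\lam)$ and
$\bU\sbm{H(\lam)\\I}=\sbm{G(\lam)\\S(\lam)}$. For $\zeta\in\partial\B^d$ the
operator $Z(\zeta)^*Z(\zeta)$ is an orthogonal projection on $\cX^d$. Define
$$
N(\zeta,t)=\big(I-Z(\zeta)^*Z(\zeta)\big)G(t\zeta)\colon\cU\to\cX^d
\qquad(|t|<1).
$$
Since $H(t\zeta)=tZ(\zeta)G(t\zeta)$, for $u\in\cU$ we have
\begin{align*}
\|N(\zeta,t)u\|^2&=\|G(t\zeta)u\|^2-\|Z(\zeta)G(t\zeta)u\|^2\\
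&\le\|G(t\zeta)u\|^2-\|H(t\zeta)u\|^2=\|u\|^2-\|S(t\zeta)u\|^2 .
\end{align*}
Let $k=q-r+1$. It follows that $N(\zeta,t)$ is a contraction whose $k$th
largest singular value is at most $(1-s_r(t\zeta)^2)^{1/2}$.

We claim that $\rank N(\zeta,t)<k$ for all $\zeta$ and $t$. If not, there are
contractions $J\colon\C^k\to\cU$ and $\Pi\colon\cX^d\to\C^k$ for which
$\Delta(\zeta,t)=\det\big(\Pi N(\zeta,t)J\big)$ is not identically zero. By the
estimate on singular values,
$$
|\Delta(\zeta,t)|^2\le1-s_r(t\zeta)^2 .
$$
The function $\Delta$ is holomorphic in $t$, and its Taylor coefficients
$\Delta_\ell(\zeta)$ are polynomials in $\zeta$ and $\overline\zeta$. Let
$\ell$ be the first index for which $\Delta_\ell$ does not vanish identically
on the sphere. Then $\log|\Delta_\ell|\in L^1(\sigma)$, as is the case for
every nonzero real-analytic function on the sphere. Subharmonicity of
$t\mapsto\log|t^{-\ell}\Delta(\zeta,t)|$ gives, for $0<\varrho<1$,
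$$
2\log|\Delta_\ell(\zeta)|+2\ell\log\varrho\le
\frac1{2\pi}\int_0^{2\pi}\log\big(1-s_r(\varrho e^{i\theta}\zeta)^2\big)\,d\theta .
$$
Integrating in $\zeta$ and using the rotation invariance of $\sigma$, we get
$$
2\int\log|\Delta_\ell|\,d\sigma+2\ell\log\varrho\le
\int\log\big(1-s_r(\varrho\zeta)^2\big)\,d\sigma(\zeta).
$$
The integrand on the right is nonpositive. By Fatou's lemma and \eqref{E:log},
the right side tends to $-\infty$ as $\varrho\to1$. This contradiction proves
the claim, so $\dim\ker N(\zeta,t)\ge r$.

Given $|\mu|>1$, take $t=1/|\mu|$ and $\zeta=\overline\mu/|\mu|$. If
$N(\zeta,t)u=0$ and $x=H(t\zeta)u$, then
$$
Ax+Bu=G(t\zeta)u=Z(\zeta)^*Z(\zeta)G(t\zeta)u=t^{-1}Z(\zeta)^*x
=Z(\overline\mu)^*x .
$$
Thus $(x,u)\in\cE(\mu)$.
\end{proof}

The assumption $d\ge2$ enters through the following observation. Call a
complex line \emph{exterior} if it misses the closed ball. If $a$ is the point
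of such a line nearest to the origin, then $\lam=\overline a/|a|^2$ lies in
$\B^d$ and $\lam\cdot\mu=1$ along the whole line. Given $|\mu^0|>1$, the line
$\mu^0+\C v$ is exterior for every nonzero $v\perp\mu^0$, and being exterior is
an open condition on the point and the direction. Hence there is a basis
$v_1,\dots,v_d$ of $\C^d$ such that, for all small $\varepsilon>0$, the set
\begin{equation}\label{E:poly}
P=\Big\{\mu^0+\sum_jt_jv_j\colon|t_1|,\dots,|t_d|<\varepsilon\Big\}
\end{equation}
has this property: every line $\mu+\C v_j$ with $\mu\in P$ is exterior. We call
such a $P$ an \emph{exterior polydisk}.

\begin{lemma}\label{L:finite}
If $\dim\cE(\mu)\ge r\ge1$ whenever $|\mu|>1$, then there is a
finite-dimensional subspace $\cW\subset\cX\oplus\cU$ which contains $\cE(\mu)$
for all $\mu$ in a nonempty open subset of $\{|\mu|>1\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:eigen}(3), $\dim\cE(\mu)\le q$ for $|\mu|>1$. Let $\rho$ be the
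least value of this dimension, attained at $\mu^0$. For $\mu$ near $\mu^0$ the
point $\lam(\mu)=\overline{\mu^0}/\langle\mu,\mu^0\rangle$ lies in $\B^d$,
depends holomorphically on $\mu$, and satisfies $\lam(\mu)\cdot\mu=1$. By Lemma
\ref{L:eigen}(3), $\cE(\mu)$ consists of the pairs $(H(\lam(\mu))u,u)$ with $u$
in the kernel of
$$
M(\mu)\colon u\mapsto\big((A_j-\mu_jI)H(\lam(\mu))u+B_ju\big)_{j=1}^d .
$$
The holomorphic function $M$ has maximal rank at $\mu^0$, hence constant rank
nearby. Its kernel therefore has a holomorphic frame. So on a small exterior
polydisk \eqref{E:poly} there is a holomorphic function
$F(t_1,\dots,t_d)\in\cL(\C^\rho,\cX\oplus\cU)$ whose range is
$\cE(\mu^0+\sum t_jv_j)$. Along an exterior line all the spaces $\cE(\mu)$ lie
in the graph of a single operator $H(\lam)$. Consequently:
\begin{quote}
$(*)$ If only one of the variables $t_j$ is allowed to vary, the ranges of $F$
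stay in a fixed subspace of dimension $q$.
\end{quote}

We show by induction on $k$ that, if only $t_1,\dots,t_k$ vary, the ranges of
$F$ span a space of dimension at most $q^k$. The case $k=1$ is $(*)$. Assume
the statement for some $k<d$. Fix $t_{k+2},\dots,t_d$ and omit them from the
notation. Let $\cW_\tau$ be the span of the ranges of $F(s,\tau)$ over all
$s=(t_1,\dots,t_k)$, where $\tau=t_{k+1}$. Let $m\le q^k$ be the largest value
of $\dim\cW_\tau$, attained at $\tau_0$. Choose a basis
$F(s^i,\tau_0)c_i$, $1\le i\le m$, of $\cW_{\tau_0}$. For $\tau$ near $\tau_0$
the vectors $F(s^i,\tau)c_i$ remain independent, so they span $\cW_\tau$. By
$(*)$, each of them stays in a space of dimension $q$ as $\tau$ varies. Hence
one space of dimension at most $qm$ contains $\cW_\tau$ for all $\tau$ near
$\tau_0$. By the identity theorem it contains $\cW_\tau$ for all $\tau$. This
completes the induction, and the case $k=d$ is the lemma.
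\end{proof}

\begin{theorem}\label{T:sing}
Let $1\le r\le q<\infty$ and suppose that \eqref{E:log} holds. Then:
\begin{enumerate}
\item $s_r(\zeta)=1$ for almost every $\zeta\in\partial\B^d$.
\item If $r=p$, then $\cH(K_S)$ is finite-dimensional.
\item If $\rank S(\lam)\le r$ for all $\lam\in\B^d$, then there is a subspace
$\cY_0\subset\cY$ of dimension $r$ containing the range of every $S(\lam)$.
Regarded as an element of $\cS_d(\cU,\cY_0)$, the function $S$ has a
finite-dimensional de Branges-Rovnyak space.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemmas \ref{L:ext} and \ref{L:finite} provide a finite-dimensional space $\cW$.
Restricted to $\cW$, the equations $A_jx+B_ju-\mu_jx=0$ form a finite linear
system whose coefficients are polynomials in $\mu$. It has at least $r$
independent solutions for all $\mu$ in an open set. Hence it has $r$
independent solutions over the field $\C(\mu)$. Clearing denominators, we
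obtain polynomials $x(\mu)\in\cL(\C^r,\cX)$ and $u(\mu)\in\cL(\C^r,\cU)$ such
that the operator $\sbm{x(\mu)\\u(\mu)}$ has range in $\cE(\mu)\cap\cW$ for
\emph{every} $\mu\in\C^d$ and is injective outside a proper algebraic set. Put
$y(\mu)=Cx(\mu)+Du(\mu)$. By Lemma \ref{L:eigen}(2),
\begin{equation}\label{E:frame}
x(\overline\lam)=\Gamma(\lam)y(\overline\lam),\qquad
u(\overline\lam)=S(\lam)^*y(\overline\lam)\qquad(\lam\in\B^d).
\end{equation}
In particular $y(\mu)$ is injective for some $\mu$, and therefore for all $\mu$
outside a proper algebraic set.

(1) For almost every $\zeta\in\partial\B^d$, the operator $y(\overline\zeta)$
is injective and $u(\overline\zeta)=S(\zeta)^*y(\overline\zeta)$. By Lemma
\ref{L:eigen}(1), $S(\zeta)^*$ is then isometric on the $r$-dimensional range
of $y(\overline\zeta)$.

(2) If $r=p$, then $y(\overline\lam)$ is invertible for $\lam$ in a dense
subset of $\B^d$. By \eqref{E:frame} and continuity, the range of every
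$\Gamma(\lam)$ lies in the finite-dimensional space $P_\cX\cW$. Now
\eqref{E:kernel} shows that $n\le\dim\cW$.

(3) Choose an exterior polydisk $P$ on which $y$ is injective. If $\mu\in P$,
$\lam\in\B^d$ and $\lam\cdot\mu=1$, then $y(\mu)=S(\lam)u(\mu)$ by Lemma
\ref{L:eigen}(3). Comparing ranks gives
\begin{equation}\label{E:range}
\Ran y(\mu)=\Ran S(\lam).
\end{equation}
One $\lam$ serves for a whole exterior line. So $\Ran y(\mu)$ is constant along
the coordinate lines of $P$, and hence equals a fixed space $\cY_0$ throughout
$P$. By \eqref{E:range}, $\Ran S(\lam)=\cY_0$ on the open set
$\{\overline\mu/|\mu|^2\colon\mu\in P\}$. By analyticity
$\Ran S(\lam)\subset\cY_0$ on all of $\B^d$. Replacing $\cY$ by $\cY_0$ does
not change the singular values, so (2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rigid}]
The implications $(3)\Rightarrow(2)\Rightarrow(1)$ are clear.

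Assume (1). Then $p\le q$, since otherwise $\|I-SS^*\|=1$ everywhere. Thus
$\|I-SS^*\|=1-s_p^2$, and Theorem \ref{T:sing}(2) gives (4).

Assume (4). Then $p<\infty$ by \eqref{E:index}. The realization $\bU_0$ of
Section \ref{S:real} has a finite-dimensional state space, so $S$ is rational.
By \eqref{E:kernel}, this realization satisfies
$$
I-S(\lam)S(\lam)^*=(1-|\lam|^2)\Gamma(\lam)^*\Gamma(\lam).
$$
The right side tends to zero at each $\zeta\in\partial\B^d$ with
$\det(I-Z(\zeta)A)\ne0$, hence almost everywhere. This proves (3).

Finally, adjoining $k$ zero columns to $S$ leaves $n$ and $p$ unchanged and
replaces $q$ by $q+k$. So $(4)\Leftrightarrow(5)$ by Theorem \ref{T:main}.
\end{proof}

\begin{remark}
Consider a unitarily invariant complete Pick kernel
$k=(1-\sum_{i\ge1}b_i\langle\lam,\zeta\rangle^i)^{-1}$, where $b_i\ge0$ and
$\sum b_i\le1$. The kernel
$$
k_d/k-1=\sum_{j\ge1}(1-b_1-\dots-b_j)\langle\lam,\zeta\rangle^j
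$$
is positive. So if $S$ is a contractive matrix multiplier of $\cH(k)$, then
$K_S$ dominates the positive kernel $k\cdot(I-SS^*)$, and in particular
$S\in\cS_d(\cU,\cY)$. Condition (1) of Theorem \ref{T:rigid} therefore implies
in this setting too that $S$ is rational and that $k\cdot(I-SS^*)$ has finite
rank.
\end{remark}

\section{Bounds for the dimension and the degree}\label{S:bounds}

We reduce Theorem \ref{T:bounds} to an isoperimetric problem in $\Z_+^d$ and
solve that by Macaulay's theorem. Macaulay's estimate was applied to related
questions on Hermitian sums of squares by Grundmeier and Halfpap \cite{GH}. We
use it in the following form \cite{Mac}, \cite[Section 4.2]{BH}: \emph{among
all sets of $n$ monomials of a given degree in $d+1$ variables, the $n$
lexicographically largest have the fewest monomial multiples of the next
degree.}

Order $\Z_+^d$ by increasing degree $|\bm|$, and within each degree by
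decreasing lexicographic order. Let $L_n$ be the set of the first $n$ points.

\begin{lemma}\label{L:iso}
We have $|\partial L_n|=\kappa_d(n)$. If $E_1,\dots,E_p$ are finite subsets of
$\Z_+^d$ with $\sum|E_i|=n$, then $\sum|\partial E_i|\ge\kappa_d(n)+p-1$.
\end{lemma}

\begin{proof}
The case $n=0$ is clear, so let $n\ge1$. We prove the first assertion by
induction on the dimension, the case of dimension one being trivial. The set
$L_n$ consists of all points of degree at most $a_d-d$, together with
$n'=n-\binom{a_d}{d}$ of the $\binom{a_d}{d-1}$ points of the next degree. If
$n'=0$ we are done. Otherwise, deleting the first coordinate identifies these
$n'$ points with $L_{n'}\subset\Z_+^{d-1}$, and their successors $\bm+e_j$ with
$L_{n'}\cup\partial L_{n'}$. Hence
$$
|\partial L_n|=\binom{a_d}{d-1}-n'+\big(n'+\kappa_{d-1}(n')\big)=\kappa_d(n).
$$

Next let $|E|=n$. Homogenize $E$ and $L_n$ to a common large degree by means of
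a new variable, placed first in the lexicographic order. Macaulay's theorem
gives
$$
n+|\partial E|\ge\Big|E\cup\bigcup_j(E+e_j)\Big|\ge
\Big|L_n\cup\bigcup_j(L_n+e_j)\Big|=n+\kappa_d(n).
$$
This is the second assertion for $p=1$.

Given two finite sets $E$ and $F$, choose $\bm\in\partial E$ of largest degree.
That degree exceeds the degree of every point of $E$. So $E\cup(\bm+F)$ has
$|E|+|F|$ points, and its boundary is contained in
$(\partial E\setminus\{\bm\})\cup(\bm+\partial F)$. Repeating this construction
yields a set of $n$ points whose boundary has at most
$\sum|\partial E_i|-(p-1)$ points. The case $p=1$ now finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:bounds}]
Let $\cH=\cH(K_S)$ and $\cH^+=\cY+\lam_1\cH+\dots+\lam_d\cH$, where $\cY$
stands for the constant functions. By \eqref{E:perp} and \eqref{E:index},
$$
\dim\cH^+=p+dn-\alpha=n+q-\beta\le n+q.
$$
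Formula \eqref{E:obs} for $\bU_0$ gives $f=f(0)+\sum\lam_jA_jf$, so
$\cH\subset\cH^+$.

Fix a basis $y_1,\dots,y_p$ of $\cY$ and order the terms $\lam^\bm y_i$
lexicographically by $(m_d,\dots,m_1,i)$. This is a well-ordering, and it is
preserved by multiplication by each $\lam_j$. The \emph{initial term} of a
nonzero function is the least term occurring in its Taylor series. By Gaussian
elimination, the number of initial terms of a finite-dimensional space equals
its dimension. Let $E_i$ be the set of $\bm$ for which $\lam^\bm y_i$ is an
initial term of $\cH$, so that $\sum|E_i|=n$. For each
$\bm\in E_i\cup\partial E_i$, the term $\lam^\bm y_i$ is an initial term of
$\cH^+$. Therefore
\begin{equation}\label{E:count}
\sum_{i=1}^p|\partial E_i|\le q.
\end{equation}
With Lemma \ref{L:iso} this gives $\kappa_d(n)\le q-p+1$. If $n>\binom ad$,
then either $a_d>a$, or $a_d=a$ and the expansion of $n$ has a second term. In
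both cases $\kappa_d(n)>\binom a{d-1}$. This proves (1).

For (2), a unitary change of variables lets us assume that $\zeta=e_1$. The
restrictions of the functions in $\cH$ to the first coordinate axis form the de
Branges-Rovnyak space of $t\mapsto S(te_1)$. Let $\delta$ be its dimension. By
Theorem \ref{T:dBR}, $\delta$ is at least the McMillan degree in question.
Terms with $m_2=\dots=m_d=0$ precede all others. Hence the sets $E_i$ contain,
in total, exactly $\delta$ points of the first axis.

For each such point $ke_1\in E_i$ and each $j\ge2$, the first point of the ray
$ke_1+\Z_+e_j$ outside $E_i$ lies in $\partial E_i$. So does the first point of
the axis outside $E_i$. For fixed $i$ all these points are distinct. Thus
\eqref{E:count} gives $(d-1)\delta+p\le q$, which proves (2).

For sharpness, take the inner multiplier of Example \ref{Ex:mono} with $E'$
empty, and form its direct sum with $I_{p-1}$. The choice $E=L_n$ gives
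$q=\kappa_d(n)+p-1$. The choice $E=\{0,e_1,\dots,(k-1)e_1\}$ gives
$q=(d-1)k+p$, and the restriction to the first axis has degree $k$.
\end{proof}

\begin{remark}
For $p=1$, the degree of the rational map $S$ is the degree of its restriction
to a generic line through the origin. Hence $\deg S\le(q-1)/(d-1)$. For $d\ge3$
this is the bound that D'Angelo conjectured for all rational proper maps from
$\B^d$ to $\B^q$ (see \cite{DKR}). Our proof covers only those maps that are
contractive multipliers.
\end{remark}

\section{Inner multipliers}\label{S:inner}

Let $\cY$ be finite-dimensional. A \emph{submodule} is a closed subspace
$\cM\subset\cH_\cY(k_d)$ invariant under the operators $M_{\lam_j}$. Its
\emph{rank} is the rank of $P_\cM-\sum_jM_{\lam_j}P_\cM M_{\lam_j}^*$. We need
two known facts.
\begin{itemize}
\item A submodule of rank $q$ satisfies $P_\cM=M_SM_S^*$ for some
$S\in\cS_d(\cU,\cY)$ with $\dim\cU=q$ \cite{Arv,MT}.
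\item For such an $S$, the value $S(\zeta)$ is, for almost every
$\zeta\in\partial\B^d$, a partial isometry of rank $\max_\lam\rank S(\lam)$
\cite{GRS}.
\end{itemize}
The qualitative part of the following statement is the theorem of Wang, Zhang
and Zhu \cite{WZZ} for the Arveson space.

\begin{corollary}
Let $\cM\subset\cH_\cY(k_d)$ be a nonzero submodule of finite rank $q$. Then
there is a subspace $\cY_0\subset\cY$, of some dimension $r\ge1$, such that
$\cM$ is contained in $\cH_{\cY_0}(k_d)$ with finite codimension $n$. Moreover
$$
q\ge\kappa_d(n)+r-1,
$$
and equality is attained for every $n$ and $r$.
\end{corollary}

\begin{proof}
Take $S$ as above and let $r=\max_\lam\rank S(\lam)$. Then $s_r=1$ almost
everywhere, so Theorem \ref{T:sing}(3) applies. The de Branges-Rovnyak space of
$S\in\cS_d(\cU,\cY_0)$ is $\cH_{\cY_0}(k_d)\ominus\cM$, and this space is
therefore finite-dimensional. The inequality is Theorem \ref{T:bounds}(1).
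Equality holds for the ranges of the inner multipliers constructed from $L_n$
at the end of its proof.
\end{proof}

For example, a nonzero submodule of $\cH(k_2)$ of rank $q$ has codimension at
most $q(q-1)/2$. This value is attained by the functions vanishing to order at
least $q-1$ at the origin.

\end{document}
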